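\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Az}{\mathbb A}
\newcommand{\Kz}{\mathbb K}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\K}{\textup{K}}
\newcommand{\KK}{\textup{KK}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Number field isomorphisms from divisibility in K-theory]{Number field isomorphisms from divisibility in the K-theory of adelic crossed products}
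\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruce and Takeishi proved that a number field $K$ is determined by any full corner of the C*-algebra $C_0(\Az_{K,f})\rtimes K^*$. We give a short proof which produces the same field isomorphism as theirs. Norms and $p$-adic congruences are read off from the divisibility of individual \K-theory classes, and approximation at the primes above one completely split rational prime then recovers the field. As an application, we show that the Morita equivalence class of the C*-algebra already determines $K$, which answers a question of Bruce and Takeishi.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Since the work of Bost and Connes \cite{BC}, several C*-algebras have been attached to number fields, and for each of them one can ask how much of the field it retains. For the Bost--Connes C*-algebra, Takeishi recovered the Dedekind zeta function from the ordered \K-theory of subquotients \cite{Tak}. Kubota and Takeishi went on to recover the underlying semigroup action \cite{KT}, which determines the field by results of Cornelissen, de Smit, Li, Marcolli, and Smit \cite{CdSLMS,CLMS}. A central step in \cite{KT} reconstructs profinite completions of free abelian groups from the \K-theory of crossed products. A more direct proof of that step, due to Li, is given in \cite[Appendix~A]{KT}.

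Bruce and Takeishi \cite{BT} solved the corresponding problem for
\[
\fA_K:=C_0(\Az_{K,f})\rtimes K^*,
\]
where $K^*$ acts by multiplication on the finite adeles of the number field $K$. In \cite{BT2}, they reduced the case of the full adele ring to this one. The proof in \cite{BT} applies \cite[Corollary~3.18]{KT} to subquotients indexed by sets of up to three primes, and so recovers products of local multiplicative groups modulo roots of unity. It then removes the ambiguity caused by the roots of unity, and concludes with Hoshi's characterisation of the multiplicative maps that come from field isomorphisms \cite{Hoshi}.

\subsection{Main result}
Write $\mu_K$ for the group of roots of unity in $K$, and put $\Gamma_K:=K^*/\mu_K$. Our purpose is to give a simpler proof of \cite[Theorem~1.1]{BT}, including its constructive part.

\begin{theorem}[Bruce--Takeishi]\label{thm:main}
Two number fields $K$ and $L$ are isomorphic if and only if $P\fA_KP\cong Q\fA_LQ$ for some full projections $P\in M(\fA_K)$ and $Q\in M(\fA_L)$. Moreover, a *-isomorphism between such corners determines a group isomorphism $\gamma\colon\Gamma_K\to\Gamma_L$, and $\gamma$ is induced by exactly one field isomorphism $K\to L$.
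\end{theorem}

We deduce this from Theorem~\ref{thm:main2}, which also contains the technical form \cite[Theorem~5.5]{BT} of the result. Bruce and Takeishi ask in \cite[\S~1.2]{BT} whether Morita equivalence is enough. With one further lemma, our argument shows that it is.

\begin{theorem}\label{thm:morita}
If $\fA_K$ and $\fA_L$ are Morita equivalent, then $K\cong L$.
\end{theorem}

\subsection{Outline of the proof}
We begin as in \cite{BT}. The ideal lattice of $\fA_K$ singles out the quotient $C^*(K^*)$ and, for each prime $\p$, an extension of this quotient by a simple C*-algebra. Homotopy classes of unitaries in the quotient give $\gamma$, and comparison with the Toeplitz extension shows that $\gamma$ preserves valuations. These ideas come from \cite{BT} and \cite{KT}, and the analysis of the ideals goes back to Laca and Raeburn \cite{LR}. We prove directly the few cases that we need.

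The rest of the proof consists of two observations. First, the simple C*-algebra at $\p$ has a corner which is an inductive limit of matrix algebras over tori, and we only ask which integers divide certain classes in its \K-theory. For the class of the unit, the answer is found by taking ranks, and it gives the norm of $\p$. For the unitary attached to a $\p$-adic unit $a\in K^*$, we take determinants. If $K_\p=\Qz_p$ with $p$ odd, then the powers of $p$ dividing this class measure how close $a^{p-1}$ is to $1$. The principle that \K-theory detects such profinite topologies is due to \cite{KT}, but this instance of it takes only a few lines.

Second, these data determine the field for an elementary reason. Let $p$ be an odd prime that splits completely in $K$ and $L$, and let $\sigma_i$ and $\tau_i$ be the embeddings of the two fields into $\Qz_p$. Preservation of norms says that
\[
\textstyle\prod_i\tau_i\bigl(\gamma(a)^{p-1}\bigr)=\prod_i\sigma_i(a)^{p-1}.
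\]
With suitable indexing, the $i$th factor on each side depends continuously on $\sigma_i(a)$. The values $\sigma_i(a)$ can be approximated independently, so the two products agree factor by factor. Hence $\tau_1^{-1}\circ\sigma_1$ is the desired isomorphism.

In this way we avoid subquotients for more than one prime, \KK-theory, the reconstruction of profinite completions, the lifting over roots of unity, and Hoshi's theorem. No result of \cite{BT} or \cite{KT} is used in the proofs.

\subsection{Structure of the paper}
Standard facts are listed in \S~\ref{sec:prelim}, and the extension at one prime is studied in \S~\ref{sec:oneprime}. The C*-algebraic part of the proof ends in \S~\ref{sec:recon}, and the number-theoretic part is \S~\ref{sec:NT}. We prove Theorem~\ref{thm:morita} in \S~\ref{sec:morita}, and compare our technical statement with that of \cite{BT} in \S~\ref{sec:remarks}.

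\section{Preliminaries}\label{sec:prelim}

\subsection{Ideals and corners}\label{sec:corners}
Ideals are closed and two-sided, and $u_a$ denotes the canonical unitary attached to a group element $a$. An \emph{order isomorphism} of \K-groups is a graded isomorphism which identifies the positive cones in $\K_0$. If $P\in M(A)$ is a full projection, then $I\mapsto PIP$ is an isomorphism between the ideal lattices of $A$ and $PAP$, and the inclusion $PAP\to A$ induces an order isomorphism in \K-theory. Also, $P$ defines a full multiplier projection of every subquotient of $A$. See \cite{RW,B} for background. We need the following standard theorem; see \cite{Sie} or \cite[Theorem~8.39]{Will}.

\begin{theorem}\label{thm:free}
Let a countable abelian group $G$ act freely on a second-countable locally compact Hausdorff space $X$. Then $V\mapsto C_0(V)\rtimes G$ is a lattice isomorphism from the open invariant subsets of $X$ onto the ideals of $C_0(X)\rtimes G$.
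\end{theorem}

\subsection{K-theory of tori}\label{sec:tori}
Let $U$ be a countable free abelian group. Then $C^*(U)=C(\widehat U)$, where $\widehat U$ is a product of circles, and every unitary in $C^*(U)$ is homotopic to $u_a$ for exactly one $a\in U$ \cite[Theorem~8.57]{HM}. Pointwise rank and pointwise determinant therefore define homomorphisms
\[
\rank\colon\K_0(M_d(C^*(U)))\to\Zz,\qquad \det\colon\K_1(M_d(C^*(U)))\to U.
\]
For a second such group $U'$, a *-isomorphism $h\colon C^*(U)\to C^*(U')$ determines a group isomorphism $\gamma_h\colon U\to U'$ by the requirement that $h(u_a)$ be homotopic to $u_{\gamma_h(a)}$. The map $h_*$ respects the product in topological \K-theory.

Let $\cT$ be the Toeplitz algebra, with generating isometry $S$. In the extension
\[
0\to C^*(U)\otimes\Kz\to C^*(U)\otimes\cT\to C^*(U\times t^{\Zz})\to0,
\]
where $1\otimes S$ maps to $u_t$, the boundary map satisfies
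\begin{equation}\label{eqn:toeplitz}
\partial(y)=0\quad\text{and}\quad\partial(y\cdot[u_t])=y\qquad\text{for }y\in\K_*(C^*(U));
\end{equation}
see \cite[\S~4.7]{HR}. We fix the sign convention for boundary maps, in each degree, so that no sign appears here.

\subsection{Number-theoretic background}\label{sec:NTbackground}
Let $\cP_K$ be the set of finite primes of $K$. For $\p\in\cP_K$, we write $N(\p)$ for its norm, $K_\p$ for the completion, $\cO_\p$ for the valuation ring of $K_\p$, and $v_\p$ for the valuation, normalised so that $v_\p(K^*)=\Zz$. Put $w_K:=|\mu_K|$, and let $\bar a\in\Gamma_K$ be the class of $a\in K^*$. Valuations descend to $\Gamma_K$, and we let $\Gamma_K^\p$ be the kernel of $v_\p$ on $\Gamma_K$.

By unique factorisation of ideals and the unit theorem, $\Gamma_K$ is free abelian. Thus $\widehat{K^*}$ has $w_K$ connected components, namely the cosets of $\widehat{\Gamma_K}$. Strong approximation says that $K$ is dense in $\Az_{K,f}$ \cite[Chapter~II, \S~15]{CF}. Infinitely many rational primes split completely in any given number field \cite[Corollary~VII.13.6]{Neu}, and hence in any two at once. Finally, for an odd prime $p$, the binomial theorem gives
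\begin{equation}\label{eqn:power}
v_p(x^p-1)=v_p(x-1)+1\qquad\text{for }x\in1+p\Zz_p.
\end{equation}
The roots of unity in $\Qz_p$ then have order dividing $p-1$, and $1+p\Zz_p$ is torsion-free.

\section{Ideals and the extension from a single prime}\label{sec:oneprime}

\subsection{Distinguished ideals}
Regard $K_\p$ as the closed invariant set of adeles that vanish away from $\p$, and put
\[
J_K:=C_0(\Az_{K,f}\setminus\{0\})\rtimes K^*,\qquad J_\p:=C_0(\Az_{K,f}\setminus K_\p)\rtimes K^*.
\]
With $T_\p:=\fA_K/J_\p=C_0(K_\p)\rtimes K^*$ and $I_\p:=J_K/J_\p=C_0(K_\p^*)\rtimes K^*$, we have an extension
\begin{equation}\label{eqn:ext}
0\to I_\p\to T_\p\to C^*(K^*)\to0.
\end{equation}

\begin{lemma}\label{lem:ideals}
The map $\p\mapsto J_\p$ is a bijection from $\cP_K$ onto the set of maximal ideals of $J_K$. The ideal $J_K$ is the intersection of the maximal ideals of $\fA_K$.
\end{lemma}

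\begin{proof}
If $x\in\Az_{K,f}$ and $x_\p\neq0$, then strong approximation gives $\overline{Kx}\supseteq\Az_{K,f}\,x\supseteq K_\p$. So the minimal nonempty closed invariant subsets of $\Az_{K,f}\setminus\{0\}$ are the pairwise disjoint sets $K_\p^*$. The action on $\Az_{K,f}\setminus\{0\}$ is free, and the first claim follows from Theorem~\ref{thm:free}.

Since $\fA_K/J_K$ is commutative, $J_K$ is an intersection of maximal ideals. Suppose that some maximal ideal $M$ does not contain $J_K$. Then $M+J_K=\fA_K$, so $J_K/(M\cap J_K)\cong\fA_K/M$ is simple and $M\cap J_K=J_\p$ for some $\p$. Thus $M/J_\p$ is a nonzero ideal of $T_\p$ which annihilates $I_\p$. Let $E\colon T_\p\to C_0(K_\p)$ be the faithful conditional expectation. For $x\in M/J_\p$, the function $E(x^*x)$ vanishes on the dense set $K_\p^*$. Hence $x=0$, a contradiction.
\end{proof}

\subsection{The boundary map}
The projection $z_K:=w_K^{-1}\sum_{\zeta\in\mu_K}u_\zeta$ commutes with every $u_a$ and with every $\mu_K$-invariant function. In $C^*(K^*)$, it is the characteristic function of $\widehat{\Gamma_K}$. We identify $C^*(\Gamma_K)$ with the summand $z_KC^*(K^*)$ by $u_{\bar a}=z_Ku_a$. Since $z_Ku_a$ depends only on $\bar a$, we allow $a\in\Gamma_K$ in such products. Put
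\[
e_\p:=z_K1_{\cO_\p^*}\in I_\p,\qquad B_\p:=e_\p I_\p e_\p,
\]
and let $\iota\colon C^*(\Gamma_K^\p)\to B_\p$ be the unital *-homomorphism $u_a\mapsto e_\p u_a$. By Lemma~\ref{lem:ideals}, $I_\p$ is simple. So $B_\p$ is a full corner, and we identify $\K_*(B_\p)$ with $\K_*(I_\p)$. The boundary map of \eqref{eqn:ext} then restricts to
\[
\partial_\p\colon\K_*(C^*(\Gamma_K))\to\K_{*+1}(B_\p).
\]

\begin{lemma}[{cf.\ \cite[Lemma~4.1]{KT} and \cite[Lemma~5.10]{BT}}]\label{lem:boundary}
Let $\pi\in\Gamma_K$ with $v_\p(\pi)=1$. Then $\partial_\p(y)=0$ and $\partial_\p(y\cdot[u_\pi])=\iota_*(y)$ for all $y\in\K_*(C^*(\Gamma_K^\p))$. In particular,
\[
\partial_\p[u_a]=v_\p(a)[e_\p]\quad(a\in\Gamma_K),\qquad
\partial_\p([u_a]\cdot[u_\pi])=[e_\p u_a]\quad(a\in\Gamma_K^\p).
\]
\end{lemma}

\begin{proof}
Let $f:=z_K1_{\cO_\p}$. In $fT_\p f$, the element $s:=u_\pi f$ is an isometry with $f-ss^*=e_\p$, and it commutes with the unitaries $fu_a$ for $a\in\Gamma_K^\p$. So there is a *-homomorphism $C^*(\Gamma_K^\p)\otimes\cT\to T_\p$ with $u_a\otimes1\mapsto fu_a$ and $1\otimes S\mapsto s$. It sends $x\otimes(1-SS^*)$ to $\iota(x)$, and therefore maps $C^*(\Gamma_K^\p)\otimes\Kz$ into $I_\p$. On quotients, it induces the inclusion $C^*(\Gamma_K^\p\times\pi^\Zz)=C^*(\Gamma_K)\subseteq C^*(K^*)$. The first assertion now follows from \eqref{eqn:toeplitz} by naturality. For the formula for $\partial_\p[u_a]$, write $a=a_0\pi^{v_\p(a)}$ with $a_0\in\Gamma_K^\p$.
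\end{proof}

\subsection{Divisibility of K-theory classes}\label{sec:div}
Fix $\p$, and write $w:=w_K$. For $n\geq1$, let
\[
G:=K^*\cap\cO_\p^*,\qquad U_n:=K^*\cap(1+\p^n\cO_\p),
\]
so that $G/U_n=(\cO_\p/\p^n\cO_\p)^*$. We consider only those $n$ for which $U_n\cap\mu_K=\{1\}$. This holds for all large $n$, and for all $n\geq1$ if $K_\p=\Qz_p$ with $p$ odd. For such $n$, the group $U_n$ embeds in $\Gamma_K$ and so is free abelian. Put
\[
d_n=d_n(\p):=[G:\mu_KU_n]=(N(\p)-1)N(\p)^{n-1}/w.
\]
The next lemma is the usual inductive limit description of an algebra of Bunce--Deddens type \cite{BD,Orf}, cut down by $z_K$.

\begin{lemma}\label{lem:stages}
There is an increasing sequence of C*-subalgebras $B_n\subseteq B_\p$ which contain the image of $\iota$ and have dense union, together with *-isomorphisms $B_n\cong M_{d_n}(C^*(U_n))$ which send $e_\p u_a$ to the scalar matrix $u_a1$ for all $a\in U_n$. In $\K_*(B_n)$, we have
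\begin{equation}\label{eqn:rankdet}
\rank[e_\p]=d_n\qquad\text{and}\qquad(\det[e_\p u_a])^w=a^{wd_n}\quad(a\in G).
\end{equation}
\end{lemma}

\begin{proof}
The corner of $I_\p$ by $1_{\cO_\p^*}$ is $C(\cO_\p^*)\rtimes G$. Its subalgebras $D_n:=C(G/U_n)\rtimes G$ increase and have dense union. Put $B_n:=z_KD_nz_K$.

Choose a set $R$ of coset representatives for $G/U_n$ with $\mu_KR=R$, and let $\delta\in C(G/U_n)$ be the characteristic function of the trivial coset. The elements $u_g\delta u_{g'}^*$, for $g,g'\in R$, are matrix units whose diagonal terms sum to $1$, and $\delta D_n\delta\cong C^*(U_n)$. Hence $D_n\cong M_{wd_n}(C^*(U_n))$. For $a\in U_n$, the central unitary $u_a$ becomes the scalar matrix $u_a1$. The unitaries $u_\zeta$, for $\zeta\in\mu_K$, become the permutation matrices of the free action of $\mu_K$ on $R$. So $z_K$ becomes a constant projection of rank $d_n$, which gives the description of $B_n$.

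If $a\in G$, then $c:=a^{wd_n}$ lies in $U_n$, so $(\det[e_\p u_a])^{wd_n}=\det[u_c1]=c^{d_n}$. We may cancel the exponent $d_n$ because $U_n$ is torsion-free.
\end{proof}

We say that a positive integer $m$ \emph{divides} an element $x$ of an abelian group if $x=my$ for some $y$ in that group.

\begin{proposition}\label{prop:div}
The following hold in $\K_*(B_\p)$.
\begin{enumerate}[\upshape(i)]
\item The class $[e_\p]$ has infinite order, and $-[e_\p]$ is not positive. An integer $m\geq1$ divides $[e_\p]$ if and only if it divides some $d_n$.
\item Suppose that $K_\p=\Qz_p$ with $p$ odd, and let $a\in G$ and $k\geq0$. If $a\in U_{k+1}$, then $p^k$ divides $[e_\p u_a]$. If $p^k$ divides $[e_\p u_a]$, then $a^{p-1}\in U_{k+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By continuity of \K-theory, an equation or a positivity relation in $\K_*(B_\p)$ already holds in $\K_*(B_n)$ for all large $n$.

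(i) The class of the unit of $M_{d_n}(C^*(U_n))$ is divisible by $d_n$. The other assertions follow by taking ranks in $B_n$ for large $n$.

(ii) If $a\in U_{k+1}$, then $e_\p u_a$ is a scalar matrix in $B_{k+1}$. Its class is therefore divisible by $d_{k+1}=p^k(p-1)/w$, and $w$ divides $p-1$. Conversely, suppose that $[e_\p u_a]=p^ky$ in $\K_1(B_n)$. By \eqref{eqn:rankdet} and \eqref{eqn:power},
\[
(a^{p-1})^{p^{n-1}}=a^{wd_n}=(\det y)^{wp^k}\in U_{n+k}.
\]
Since $a^{p-1}\in U_1$, another use of \eqref{eqn:power} gives $v_\p(a^{p-1}-1)+n-1\geq n+k$.
\end{proof}

\section{Reconstruction of the local data}\label{sec:recon}

\subsection{Reduction to boundary maps}

\begin{definition}
Let $K$ and $L$ be number fields with $w_K=w_L$. An \emph{isomorphism of boundary data} consists of a *-isomorphism $h\colon C^*(\Gamma_K)\to C^*(\Gamma_L)$, a bijection $\theta\colon\cP_K\to\cP_L$, and order isomorphisms $\alpha_\p\colon\K_*(B_\p)\to\K_*(B_{\theta(\p)})$ such that
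\begin{equation}\label{eqn:intertwine}
\alpha_\p\circ\partial_\p=\partial_{\theta(\p)}\circ h_*\qquad\text{for all }\p\in\cP_K.
\end{equation}
\end{definition}

\begin{proposition}[{cf.\ \cite[Proposition~5.4]{BT}}]\label{prop:reduction}
Let $\alpha\colon P\fA_KP\to Q\fA_LQ$ be a *-isomorphism, where $P$ and $Q$ are full multiplier projections. Then $w_K=w_L$, and $\alpha$ gives an isomorphism of boundary data for which $\gamma_h$ depends only on $\alpha$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:ideals} describes $J_K$ and the ideals $J_\p$ in terms of the ideal lattice. Hence $\alpha(PJ_KP)=QJ_LQ$, and $\alpha(PJ_\p P)=QJ_{\theta(\p)}Q$ for a bijection $\theta\colon\cP_K\to\cP_L$. So $\alpha$ identifies the extension \eqref{eqn:ext} for $\p$, compressed by $P$, with the extension for $\theta(\p)$, compressed by $Q$.

The only full projection in a unital commutative C*-algebra is $1$, so compression does not change the quotients. By \S~\ref{sec:corners}, it does not change the ordered \K-theory of the ideals. We obtain a *-isomorphism $h\colon C^*(K^*)\to C^*(L^*)$ and order isomorphisms $\alpha_\p$, and they intertwine the boundary maps by naturality.

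Counting components of the spectra gives $w_K=w_L$, and $h(z_K)$ is the characteristic function of one component of $\widehat{L^*}$. For $\chi\in\widehat{L^*}$, the dual automorphism $fu_b\mapsto\chi(b)fu_b$ of $\fA_L$ induces a translation of $\widehat{L^*}$. After composing $\alpha$ with such an automorphism, and replacing $Q$ by its image, we have $h(z_K)=z_L$. Now restrict $h$ to $C^*(\Gamma_K)$. A different choice of $\chi$ changes $h$ by a translation of the path-connected group $\widehat{\Gamma_L}$, which does not affect $\gamma_h$.
\end{proof}

\subsection{The main theorem}
The following is the \K-theoretic form of Theorem~\ref{thm:main}. Its proof is completed in \S~\ref{sec:proofs}.

\begin{theorem}\label{thm:main2}
Let $K$ and $L$ be number fields with $w_K=w_L$, and let $(h,\theta,(\alpha_\p)_\p)$ be an isomorphism of boundary data. Then there is exactly one field isomorphism $\sigma\colon K\to L$ such that $\overline{\sigma(a)}=\gamma_h(\bar a)$ for all $a\in K^*$.
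\end{theorem}

\subsection{Norms and congruences}

\begin{proposition}\label{prop:local}
In the setting of Theorem~\ref{thm:main2}, let $\gamma:=\gamma_h$, $\p\in\cP_K$, and $\q:=\theta(\p)$.
\begin{enumerate}[\upshape(a)]
\item We have $v_\q\circ\gamma=v_\p$ and $N(\q)=N(\p)$.
\item Suppose that $K_\p=L_\q=\Qz_p$ with $p$ odd. If $a\in K^*$ and $b\in L^*$ satisfy $\bar b=\gamma(\bar a)$, then for every $k\geq0$,
\[
v_\p(a-1)>k\quad\Longrightarrow\quad v_\q(b^{p-1}-1)>k.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Applying \eqref{eqn:intertwine} and Lemma~\ref{lem:boundary} to $[u_a]$ gives
\[
v_\p(a)\,\alpha_\p[e_\p]=v_\q(\gamma(a))\,[e_\q]\qquad(a\in\Gamma_K).
\]
Choose $\pi\in\Gamma_K$ with $v_\p(\pi)=1$, and put $c:=v_\q(\gamma(\pi))$. Then $\alpha_\p[e_\p]=c[e_\q]$. By Proposition~\ref{prop:div}(i), $[e_\q]$ has infinite order, so $v_\q\circ\gamma=c\,v_\p$. Surjectivity of $v_\q\circ\gamma$ forces $c=\pm1$, and positivity of $\alpha_\p[e_\p]$ forces $c=1$.

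Each $d_n(\p)$ divides $[e_\p]$, hence divides $[e_\q]$, and hence divides some $d_{n'}(\q)$. As $w_K=w_L$, this says that
\[
(N(\p)-1)N(\p)^{n-1}\quad\text{divides}\quad(N(\q)-1)N(\q)^{n'-1}.
\]
Taking $n$ large shows that $\p$ and $\q$ lie above the same rational prime. Then $N(\p)-1$ is coprime to $N(\q)$, so it divides $N(\q)-1$. Thus $N(\p)\leq N(\q)$, and the reverse inequality holds by symmetry.

(b) Suppose that $v_\p(a-1)>k$. By (a), we have $v_\q(b)=v_\p(a)=0$ and $v_\q(\gamma(\pi))=1$. Applying \eqref{eqn:intertwine} and Lemma~\ref{lem:boundary} to $[u_{\bar a}]\cdot[u_\pi]$ gives
\[
\alpha_\p[e_\p u_a]=[e_\q u_b].
\]
By the first half of Proposition~\ref{prop:div}(ii), $p^k$ divides the left-hand side. The second half, applied at $\q$, gives the claim.
\end{proof}

\section{Reconstruction of a number field from local data}\label{sec:NT}

\subsection{A characterisation of field isomorphisms}

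\begin{proposition}\label{prop:field}
Let $K$ and $L$ be number fields. Suppose that a group isomorphism $\gamma\colon\Gamma_K\to\Gamma_L$ and a bijection $\theta\colon\cP_K\to\cP_L$ satisfy \textup{(a)} and \textup{(b)} of Proposition~\ref{prop:local} for every $\p$. Then $\gamma$ is induced by exactly one field isomorphism $K\to L$.
\end{proposition}

\begin{proof}
Choose an odd prime $p$ that splits completely in $K$ and $L$. In either field, the primes above $p$ are exactly those of norm $p$. By (a), we may list them as $\p_1,\dots,\p_r$ and $\theta(\p_1),\dots,\theta(\p_r)$. Let $\sigma_i\colon K\to\Qz_p$ and $\tau_i\colon L\to\Qz_p$ be the corresponding embeddings, so that $N_{K/\Qz}=\prod_i\sigma_i$ and $N_{L/\Qz}=\prod_i\tau_i$.

For $a\in K^*$, choose $b\in L^*$ with $\bar b=\gamma(\bar a)$, and put $g(a):=b^{p-1}$. Since $w_L$ divides $p-1$, this is a well-defined homomorphism from $K^*$ onto $(L^*)^{p-1}$. We have $|N_{K/\Qz}(a)|=\prod_\p N(\p)^{v_\p(a)}$, and likewise for $b$, so (a) shows that the norms of $a$ and $b$ agree up to sign. As $p-1$ is even,
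\begin{equation}\label{eqn:norm}
\prod_{i=1}^r\tau_i(g(a))=\prod_{i=1}^r\sigma_i(a)^{p-1}\qquad(a\in K^*).
\end{equation}

By (b), the homomorphism $\tau_i\circ g\colon K^*\to\Qz_p^*$ is continuous at $1$ for the $\p_i$-adic topology, and so is continuous everywhere. Given $a\in K^*$, use approximation to choose a sequence $(a_n)_n$ in $K^*$ which converges to $a$ at $\p_1$ and to $1$ at $\p_2,\dots,\p_r$. Substituting $a_n$ in \eqref{eqn:norm} and passing to the limit in $\Qz_p$, we obtain
\begin{equation}\label{eqn:onefactor}
\tau_1(g(a))=\sigma_1(a)^{p-1}\qquad(a\in K^*).
\end{equation}

A field of characteristic zero is spanned over $\Qz$ by its $m$th powers, for every $m\geq1$, because the $(m-1)$-fold finite difference of $X^m$ is $m!\,X$ plus an integer. By \eqref{eqn:onefactor}, the subfields $\sigma_1(K)$ and $\tau_1(L)$ of $\Qz_p$ have the same $(p-1)$th powers, so they are equal. Thus $\sigma:=\tau_1^{-1}\circ\sigma_1$ is a field isomorphism $K\to L$. It satisfies $\sigma(a)^{p-1}=g(a)=b^{p-1}$, so $\sigma(a)/b\in\mu_L$. That is, $\sigma$ induces $\gamma$. Any field isomorphism inducing $\gamma$ sends $a^{p-1}$ to $g(a)$, and hence agrees with $\sigma$ on a spanning set of $K$.
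\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Combine Propositions~\ref{prop:local} and~\ref{prop:field}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K\cong L$, take $P=1$ and $Q=1$. Conversely, given a *-isomorphism of full corners, apply Proposition~\ref{prop:reduction}, put $\gamma:=\gamma_h$, and use Theorem~\ref{thm:main2}.
\end{proof}

\section{Application: Morita equivalence}\label{sec:morita}

For a Morita equivalence, the relation \eqref{eqn:intertwine} is twisted by a line bundle. We show that ranks and determinants do not detect this twist.

Let $U$ be a countable free abelian group. By the K\"unneth theorem and continuity, $a\mapsto[u_a]$ identifies the exterior algebra of $U$ with the ring $\K_*(C^*(U))$. Let $F^m(U)$ be the span of the products of at least $m$ classes $[u_a]$.

In the notation of \S~\ref{sec:div}, a class in $\K_*(B_\p)$ is represented by a compatible sequence of classes $x_n\in\K_*(B_n)$, defined for large $n$, and two such sequences eventually agree. Let $\cN_\p\subseteq\K_*(B_\p)$ be the graded subgroup of classes for which $x_n$ has rank $0$ (in degree $0$) or determinant $1$ (in degree $1$) for all large $n$. Proposition~\ref{prop:div} remains true in $\K_*(B_\p)/\cN_\p$, where the positive elements are the images of positive classes. Indeed, a relation in the quotient gives a relation in $\K_*(B_n)$, for large $n$, with an error term that disappears on taking the rank or determinant.

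\begin{lemma}\label{lem:negligible}
We have $\partial_\p(F^3(\Gamma_K))\subseteq\cN_\p$.
\end{lemma}

\begin{proof}
If $v_\p(\pi)=1$, then $F^3(\Gamma_K)=F^3(\Gamma_K^\p)+F^2(\Gamma_K^\p)\cdot[u_\pi]$. By Lemma~\ref{lem:boundary}, it suffices to show that $\iota_*(y)\in\cN_\p$ for $y=[u_{\bar a_1}]\cdots[u_{\bar a_m}]$, where $m\geq2$ and $a_i\in G$.

Let $y_n$ be the image of $y$ in $\K_*(B_n)=\K_*(C^*(U_n))$. Multiplying $y$ by $(wd_n)^m$ replaces each $a_i$ by $a_i^{wd_n}\in U_n$. On $C^*(U_n)$, the map $\iota$ is the embedding as scalar matrices, so $(wd_n)^my_n\in F^2(U_n)$. As $F^2(\Zz)=0$, this class is killed by the map induced by any homomorphism $U_n\to\Zz$. Rank and determinant are natural, and these homomorphisms separate the points of $U_n$. So the class has rank $0$ or determinant $1$, according to its degree. The same holds for $y_n$, since $\Zz$ and $U_n$ are torsion-free.
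\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
An imprimitivity bimodule realises $\fA_K$ and $\fA_L$ as complementary full corners of its linking algebra \cite[Theorem~1.1]{BGR}. By Lemma~\ref{lem:ideals} and \S~\ref{sec:corners}, there is a bijection $\theta\colon\cP_K\to\cP_L$ such that the extensions \eqref{eqn:ext} for $\p$ and $\q:=\theta(\p)$ are full corners of a common extension. Their boundary maps are therefore intertwined by an order isomorphism $\alpha_\p\colon\K_*(B_\p)\to\K_*(B_\q)$ and by the map induced by the quotient $C^*(K^*)$--$C^*(L^*)$-imprimitivity bimodule.

Both of these algebras are unital, so this bimodule consists of the sections of a vector bundle over $\widehat{L^*}$ with nonzero fibres. Its endomorphism algebra is the commutative algebra $C^*(K^*)$. Hence it is a line bundle, and the left action is given by a *-isomorphism $h\colon C^*(K^*)\to C^*(L^*)$. As in Proposition~\ref{prop:reduction}, we have $w_K=w_L$, and after twisting by a dual automorphism we may restrict $h$ to a *-isomorphism $C^*(\Gamma_K)\to C^*(\Gamma_L)$. If $\ell$ is the class of the line bundle over $\widehat{\Gamma_L}$, then
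\[
\alpha_\p(\partial_\p(x))=\partial_\q(\ell\cdot h_*(x))\qquad(x\in\K_*(C^*(\Gamma_K))).
\]
The class $\ell-1$ is even and has rank $0$, so it lies in $F^2(\Gamma_L)$. Also, $h_*$ maps $F^1(\Gamma_K)$ into $F^1(\Gamma_L)$. By Lemma~\ref{lem:negligible}, the relation \eqref{eqn:intertwine} holds on $F^1(\Gamma_K)$ modulo $\cN_\q$.

The proof of Proposition~\ref{prop:local} uses \eqref{eqn:intertwine} only on the classes $[u_a]$ and $[u_a]\cdot[u_\pi]$, which lie in $F^1(\Gamma_K)$. Reading that proof in $\K_*(B_\q)/\cN_\q$, we obtain $v_\q\circ\gamma_h=v_\p$, the inequality $N(\p)\leq N(\q)$, and statement (b). The dual bimodule induces $\theta^{-1}$, and so gives $N(\q)\leq N(\p)$. Proposition~\ref{prop:field} now shows that $K\cong L$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Comparison with the invariant of Bruce and Takeishi}
The extension attached to one prime in \cite{BT} is
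\[
0\to C_0(K_\p^*/\mu_K)\rtimes\Gamma_K\to C_0(K_\p/\mu_K)\rtimes\Gamma_K\to C^*(\Gamma_K)\to0.
\]
The formula $fu_{\bar a}\mapsto z_Kfu_a$ maps it to \eqref{eqn:ext}, and gives our inclusion $C^*(\Gamma_K)\subseteq C^*(K^*)$ on quotients. On ideals, it is an isomorphism onto the full corner $z_KI_\p z_K$. It is injective because its domain is simple by Theorem~\ref{thm:free}, and surjective because compression by $z_K$ averages functions over $\mu_K$.

The hypotheses of \cite[Theorem~5.5]{BT} that concern sets of at most one prime therefore amount to an isomorphism of boundary data, and the map $\gamma$ there is $\gamma_h$. Theorem~\ref{thm:main2} shows that the hypotheses on sets of two and three primes can be dropped. By uniqueness, the two constructions give the same field isomorphism.

\subsection{KK-equivalence}
Bruce and Takeishi also ask whether an ordered \KK-equivalence over the power set of the primes forces $K\cong L$. Our definition of $\gamma$ needs a *-isomorphism of the commutative quotients, so the arguments above do not settle that question.

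\end{document}
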